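\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\bw}{\mathbf w}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\begin{document}

\title[Rationality of deformed minimal models]
{Rationality of deformed minimal models and integrable quotients of extended deformed $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the minimal models of the deformed $W$-algebras of type A are rational. We find relations for the extended deformed $W$-algebra of type $\gl(n|m)$, classify its irreducible modules, and prove the conjecture of Feigin, Jimbo and Mukhin on its integrable quotients.
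\end{abstract}

\maketitle

\section{Introduction}

The minimal models of principal $W$-algebras are rational: there are finitely many irreducible modules, and every module is a direct sum of them. This was proved by Wang \cite{W} for the Virasoro algebra and by Arakawa \cite{A} in general. The deformed $W$-algebras of type A, \cite{AKOS,FF}, have irreducible modules with the same characters, \cite{FFJMM}. As far as we know, it has not been shown that the null currents single out these modules, or that they have no extensions.

Feigin, Jimbo and Mukhin \cite{FJM} came to the minimal models from another side. They observed that the $qq$-character of a Kac module of $\gl(n|m)$ splits into two factors, and adjoined the corresponding currents $E(z)$, $F(z)$ to the deformed $W$-algebra. For $\gl(2|1)$ this produces quantum affine $\sln_2$. They conjectured that at integer level $k$ the extended algebra has an integrable quotient, which deforms the $(n+k,m+k)$ minimal model of $W(\sln_k)$ extended by two primary fields and a boson. For general $n,m$ they also left open the relations and the representation theory.

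In this paper we treat these questions together. We work with the current $e(z)$ of quantum toroidal $\gl_1$ and its fusions $W_\la(z)$ along Young diagrams $\la$. Our starting point is that $E(z)F(w)$ interpolates the rectangular fusions:
$$
\varphi(w/z)E(z)F(w)\big|_{w=q^{-N}z}=\kappa^{-N}W_{(N^m)}(z)\qquad (N\ge0),
$$
where $\varphi$ is a scalar series and $\kappa$ is a constant. For $m=1$ the right hand side is proportional to $e(z)e(q^{-1}z)\cdots e(q^{1-N}z)$, and for $N=0$ it is the identity. It follows that a module of the extended algebra is determined by its part of charge zero. The main results are the following.

\begin{enumerate}
\item Every irreducible admissible module of the relations in Theorem \ref{relations} is a subquotient of the free field realization. We list these modules in Theorem \ref{simples}.
\item At $q_1^{m+k}q_2^{n+k}=1$, impose the vanishing of two currents: a string of length $k+1$ and a rectangle of size $(m+1)\times(n+1)$. The irreducible modules are then exactly those of \cite{FFJMM}, and complete reducibility holds whenever the zero mode of the boson is diagonalizable, see Theorem \ref{rational}. The numbers $m+k$ and $n+k$ need not be coprime.
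\item The conjecture of \cite{FJM} holds. Integrable modules of the extended algebra are completely reducible, the currents $E(z)$, $F(z)$ act on them as deformed primary fields, and the conformal limit is the predicted one, see Theorems \ref{integrable}, \ref{primary}, \ref{limit}.
\end{enumerate}

In \cite{FJM} the two primary fields carry the label $n+k-1$. We label fields by dominant weights of levels $n$ and $m$, and in this convention they are the simple currents $\phi_{n\omega_1,0}$ and $\phi_{n\omega_{k-1},0}$.

The main tool is an analog for Macdonald functions of Kronecker's theorem that a series with vanishing Hankel determinants is rational. We prove it by removing poles from a Selberg type integral. The argument works at the resonance, and over the dual numbers it also excludes self-extensions.

\medskip

Let us describe the closest earlier work. For $m=1$, relations among the additional currents are found in \cite{H,FJM,FJM2}, see also \cite{BBF}, and the conformal level-rank duality is known, see \cite{CL}. The description of minimal models by two truncations of plane partitions comes from \cite{HM}; for a single truncation see \cite{BFM}. Expectation values of fused currents were identified with Macdonald polynomials in \cite{FHSSY} and with super Macdonald polynomials in \cite{CSW}. For generic $q,t$, Theorem \ref{kronecker} is close to the description in \cite{SV} of the ideal spanned by Macdonald functions outside a fat hook. Jack polynomials were used to classify the Virasoro minimal model modules in \cite{RW}. Lemma \ref{morita} adapts Dade's theorem on strongly graded rings, \cite{D}.

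We assume $|q|,|t|<1$ throughout. We do not treat the type $\mathfrak{osp}(2|2n)$, the coset construction, or the conformal limit at non-integer level.

\medskip

Section \ref{fused sec} introduces the fused currents, and Section \ref{weights sec} determines the highest weights. The extended algebra is studied in Section \ref{ext sec}. Section \ref{level sec} is devoted to integer level.

\section{Fused currents}\label{fused sec}

\subsection{The quantum toroidal algebra}
Fix integers $m,n\ge0$ and complex numbers $q,t$ with $0<|q|,|t|<1$. Set
$$
q_1=t^{-1},\qquad q_2=q,\qquad q_3=t/q .
$$
These are the squares of the parameters $s_1,s_2,s_3$ of \cite{FJM}. We assume that $q_3$ is not a root of unity and that
\begin{equation}\label{NR}
t^a\notin q^{\Z}\qquad (1\le a\le m+1).
\end{equation}
We write $(x)_\infty=\prod_{j\ge0}(1-q^jx)$ and, for $c=1,2,3$,
\begin{gather*}
\zeta(x)=\frac{(1-q_1x)(1-q_2x)(1-q_3x)}{(1-x)^3},\qquad
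\zeta_c(x)=\frac{(1-q_cx)(1-q_c^{-1}x)}{(1-x)^2},\\
\Omega_c(x)=\frac{\zeta_c(x)}{\zeta(x)},\qquad \rho(x)=\frac{1-q_3x}{1-x}.
\end{gather*}
One has
\begin{equation}\label{ids}
\frac{\zeta(1/x)}{\zeta(x)}=\frac{\Omega_c(x)}{\Omega_c(q_cx)},\qquad
\Omega_1(x)=\frac{\rho(qx)}{\rho(x)}.
\end{equation}

Let $\E$ be quantum toroidal $\gl_1$ in its elliptic Hall presentation, with generators $p_{a,b}$, $(a,b)\in\Z^2\setminus\{0\}$. The modes $e_b$ of $e(z)=\sum_b e_bz^{-b}$ are proportional to $p_{1,b}$. The $p_{0,b}$ form a Heisenberg algebra, and $[p_{0,b},e(z)]$ is a nonzero multiple of $z^be(z)$. We put $p_r=p_{r,0}$ for $r\ge1$. The level is the square of the central element $C$; the other central element is set to $1$.

A module $V=\bigoplus_dV^d$ is admissible if $p_{a,b}V^d\subset V^{d-b}$, all $V^d$ are finite-dimensional, and $V^d=0$ for $d\ll0$. We call $d$ the depth. All modules below are admissible and all submodules are graded. A vector is singular if it is killed by all $p_{a,1}$. It has weight $D=\sum_x n_x[x]\in\Z[\C^\times]$ if $p_r$ acts on it by $\sum_x n_xx^r$ for all $r\geq 1$. Set $\varkappa=\prod_c(1-[q_c^{-1}])$.

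We use the following known facts, see \cite{BS,S,Mi,FJMV}. They hold when no $q_c$ is a root of unity, with a suitable normalization of the generators.

\begin{enumerate}
\item[(E1)] The $p_{a,b}$ with $a\ge1$ lie in the subalgebra generated by the modes of $e(z)$, and their products in order of increasing $b/a$ span it. The $p_r$ commute. The $p_{a,\pm1}$ generate $\E$, and those with a fixed sign generate all $p_{a,b}$ with $\pm b>0$. Moreover,
$[p_r,p_{a,\pm1}]=\pm\prod_c(1-q_c^{-r})\,p_{a+r,\pm1}$.
\item[(E2)] An irreducible module is determined, up to a shift of depth, by the weight $D$ of its top vector. One has $\sum n_x=0$, and the level is $\prod x^{n_x}$.
\item[(E3)] There is an anti-automorphism with $e(z)\mapsto e(1/z)$ which fixes the $p_r$ and the level, and sends $p_{a,b}$ to a multiple of $p_{a,-b}$.
\item[(E4)] The matrix coefficients of
$$e(z_1,\dots,z_N)=\prod_{a<b}\zeta(z_b/z_a)\,e(z_1)\cdots e(z_N)$$
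are symmetric rational functions, regular when the $z_a$ are distinct and nonzero.
\item[(E5)] On a product of Fock modules $\F_{c_1}(u_1)\otimes\dots\otimes\F_{c_L}(u_L)$ we have
$e(z)=\sum_i(1-q_{c_i}^{-1})u_i\La_i(z)$. The vertex operators $\La_i(z)$ do not depend on the $u_j$, and
$$
\zeta(w/z)\La_i(z)\La_j(w)=\gamma_{ij}(z,w):\La_i(z)\La_j(w):,
$$
where $\gamma_{ij}$ is $\zeta(z/w)$, $\zeta_{c_i}(z/w)$, $\zeta(w/z)$ for $i<j$, $i=j$, $i>j$, respectively. The vacuum has weight $D=\sum_i([u_i]-[u_i/q_{c_i}])$. The generalized weights at depth $d$ have the form $D-\varkappa B$, where $B$ is a sum of $d$ elements $[x]$.
\end{enumerate}
We call $i$ a letter of type $c_i$.

\begin{lem}\label{e only}
A graded subspace stable under $e(z)$ is a submodule. The operators $p_{a,\pm1}$ send a generalized weight space of weight $D$ into the sum of those of weights $D\pm\varkappa[x]$, $x\in\C^\times$.
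\end{lem}
\begin{proof}
For each sign, the span of the $p_{a,\pm1}$ in $\operatorname{Hom}(V^d,V^{d\mp1})$ is finite-dimensional. By (E1), the shift $a\mapsto a+1$ is a well defined surjective, hence invertible, operator $\Sigma$ on it, and $\operatorname{ad}p_r=\pm\prod_c(1-q_c^{-r})\Sigma^r$. This gives the second claim. It also shows that the elements with $a\ge1$ already span, which gives the first.
\end{proof}

By (E1), the depth preserving part of $e(z_1,\dots,z_N)$ acts on singular vectors as a polynomial in the $p_r$ which does not depend on the module. We call this polynomial the top value. It can be computed on the vacuum of $\F_c(u_1)\otimes\dots\otimes\F_c(u_L)$ for any fixed $c$ and large $L$.

\subsection{Young diagrams}
Let $\la$ be a partition with at most $m+1$ rows. To the box in row $i$ and column $j$ attach $\chi_{ij}=t^{i-1}q^{1-j}$. These numbers are distinct by \eqref{NR}. Call a box inner if $i,j\ge2$, and let $d(\la)$ be the number of inner boxes. Take one variable $z_{ij}$ for each box and set
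$$
e_\la(z)=\Bigl(\prod_{(i,j)\ \rm inner}z_{ij}\frac{\partial}{\partial z_{ij}}\Bigr)
e\bigl((z_{ij})\bigr)\Big|_{z_{ij}=\chi_{ij}z}.
$$

Consider a product of Fock modules of types $1$ and $2$. A tableau is a filling of $\la$ by letters, weakly increasing along rows and columns, in which no letter of type $2$ repeats in a row and no letter of type $1$ repeats in a column. For a tableau $T$ put $u^T=\prod_{\square}u_{T(\square)}$ and $\La_T(z)={:}\prod_\square\La_{T(\square)}(\chi_\square z){:}$. Let $\gamma_T$ be the product of the factors $1-q_{c}^{-1}$ over all boxes and the factors $\gamma$ over all pairs of boxes. Here we omit the vanishing factors $1-q_3z_{i-1,j-1}/z_{ij}$, one for each inner box, and then put $z_{ij}=\chi_{ij}z$.

\begin{lem}\label{tableaux}
On such a product, $e((z_{ij}))$ vanishes to order at least $d(\la)$ at $z_{ij}=\chi_{ij}z$. Its Taylor term of order $d(\la)$ is that of
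$$
e_\la(z)\prod_{(i,j)\ \rm inner}\bigl(1-q_3z_{i-1,j-1}/z_{ij}\bigr),
\qquad\text{and}\qquad e_\la(z)=\sum_T\gamma_Tu^T\La_T(z).
$$
\end{lem}
\begin{proof}
Draw the arrows $(i,j)\to(i+1,j)$, $(i,j)\to(i,j+1)$, $(i+1,j+1)\to(i,j)$ between boxes of $\la$. An arrow of the $c$-th kind divides $\chi$ by $q_c$. Given an arbitrary filling, mark such an arrow if the letter decreases along it, or stays the same and has type $c$. The factor $\gamma$ of a marked arrow vanishes.

Each of the $d(\la)$ squares of size $2\times2$ in $\la$ consists of an upper and a lower oriented triangle. Every triangle has a marked arrow, and an arrow belongs to at most one triangle of each sort. So at least $d(\la)$ arrows are marked.

If there are exactly $d(\la)$, they match the upper triangles with the lower ones. An upper triangle can be matched within its own square, with the square above, or with the square to the right. The last two options increase $j-i$, so summing over all squares shows that they do not occur. Thus the marked arrows are exactly the diagonal ones, which means that the filling is a tableau. Finally, the mixed derivative of the displayed product equals $1$.
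\end{proof}

Let $a_\la$ be the number $\gamma_T$ for the tableau whose $i$-th row is filled with the $i$-th letter, all letters being of type $1$. Its factors have the form $1-q_1^aq_2^b$ with $|a|\le m+1$ and $(a,b)\ne(0,0)$, so $a_\la\ne0$. Set $W_\la(z)=e_\la(z)/a_\la$.

When all letters have type $1$, the ratio $\gamma_T/a_\la$ is the coefficient $\psi_T(q,t)$ in the tableau formula for the Macdonald polynomial $P_\la$, see \cite[Section 1]{FHSSY}. Therefore
\begin{equation}\label{top value}
\text{the top value of $W_\la(z)$ is $P_\la[p]$,}
\end{equation}
where $P_\la[p]$ is the Macdonald function with $r$-th power sum $p_r/(1-t^r)$.

The deformed $W$-algebra of type $\gl(n|m)$, together with an extra boson, acts on
$$
\M(u,v)=\F_2(u_1)\otimes\dots\otimes\F_2(u_n)\otimes\F_1(v_1)\otimes\dots\otimes\F_1(v_m).
$$
The letters are $1<\dots<n<\bar1<\dots<\bar m$, with $u_{\bar j}=v_j$. The level is $q_1^mq_2^n$. Let $D(u,v)$ be the weight of the vacuum and $L(u,v)$ the irreducible subquotient containing it. There is no tableau of shape $((n+1)^{m+1})$, so $\M(u,v)$ satisfies the pit condition:
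\begin{enumerate}
\item[(P)] for $\la=((n+1)^{m+1})$, the current $e((z_{ij}))$ vanishes to order greater than $mn$ at $z_{ij}=\chi_{ij}z$.
\end{enumerate}
On any module, (P) gives $W_\la(z)=0$ for all $\la$ with $m+1$ rows, each of length at least $n+1$. Indeed, in the definition of $e_\la$ only $mn$ derivatives fall on the variables of the rectangle.

The next lemma follows from \eqref{ids} by telescoping.

\begin{lem}\label{string}
Let the points $w,q_c^{-1}w,\dots,q_c^{1-j}w$ carry letters $i_1<\dots<i_j$ of type $c$, and let the point $xw$ carry the letter $i$. The product of the $j$ factors $\gamma$ joining $xw$ to the other points is $\prod_{a=0}^{j-1}\zeta(q_c^ax)$ multiplied by
\begin{itemize}
\item $\Omega_c(x)$, if $i$ is one of the $i_a$;
\item $\Omega_c(x)/\Omega_c(q_c^lx)$ otherwise, where $l$ is the number of $i_a$ smaller than $i$. \qed
\end{itemize}
\end{lem}

\section{Highest weights}\label{weights sec}

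\subsection{Removing poles}
For a function $H$ holomorphic near a circle centered at $0$ and a polynomial $f$, set
$$
I_M(H;f)=\oint f(y_1,\dots,y_M)\prod_{a\ne b}\frac{(y_a/y_b)_\infty}{(ty_a/y_b)_\infty}\prod_{a=1}^M\frac{H(y_a)\,dy_a}{2\pi i},
$$
all variables running over the circle, and $I_0(H;1)=1$. The radius can be changed within an annulus where $H$ is holomorphic. We call $H$ $M$-null if $I_M(H;f)=0$ for all $f$. It suffices to test symmetric $f$. Multiplying $H$ by a polynomial preserves this property.

Given values of the $p_r$, put
$$
G(y)=\exp\Bigl(\sum_{r\ge1}\frac{p_r\,y^{-r}}{r(1-q^r)}\Bigr).
$$
For a weight $\sum n_x[x]$ we have $G(y)=\prod_x(x/y)_\infty^{-n_x}$. The Cauchy identity and the orthogonality on the torus, \cite[VI.4, VI.9]{M}, give on a large circle
\begin{equation}\label{cauchy}
I_M\bigl(y^{-1}G;P_\la(y_1,\dots,y_M)\bigr)=\mathrm{const}\cdot P_\la[p],
\end{equation}
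where $\la$ has at most $M$ rows and the constant does not depend on the $p_r$. The $P_\la$ with $\la_M\ge n+1$ span the symmetric polynomials divisible by $(y_1\cdots y_M)^{n+1}$. Hence, by \eqref{top value},
\begin{equation}\label{null}
\text{(P) implies that $y^nG(y)$ is $(m+1)$-null.}
\end{equation}

In the next lemma the scalars are $A=\C$ or $A=\C[\epsilon]/(\epsilon^2)$. The modulus of an element of $A$ is that of its reduction modulo $\epsilon$. Put $Z(x)=(x)_\infty/(tx)_\infty$.

\begin{lem}\label{peel}
Let $s_1,\dots,s_K\in A^\times$ have the same modulus $r_0$, and let $K\le M$. Suppose that $\tilde H(y)=H(y)\prod_b(y-s_b)$ is holomorphic near the circle $|y|=r_0$. Put
$$
H'(y)=H(y)\prod_bZ(s_b/y)Z(y/s_b).
$$
Then for every polynomial $g(y_{K+1},\dots,y_M)$,
$$
\lim_{N\to\infty}\frac{I_M\bigl(H;(y_1\cdots y_K)^Ng\bigr)}{(s_1\cdots s_K)^N}
=c\,\prod_b\tilde H(s_b)\cdot I_{M-K}(H';g).
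$$
Here the circles are slightly larger than $|y|=r_0$, and $c\in A^\times$ does not depend on $H$ or $g$.
\end{lem}
\begin{proof}
Choose $r_-<r_0<r_+$ close to $r_0$ with $r_-r_+^{K-1}<r_0^K$. For each of $y_1,\dots,y_K$, write the circle of radius $r_+$ as the circle of radius $r_-$ plus the boundary $\Gamma$ of the annulus between them. Terms with some variable on the smaller circle are $O((r_-r_+^{K-1})^N)$ and do not contribute to the limit. In the remaining term use
$$
\oint_{\Gamma^K}f(y)\,\frac{\prod_{a\ne b}(y_a-y_b)}{\prod_{a,b}(y_a-s_b)}\prod_a\frac{dy_a}{2\pi i}=K!\,f(s_1,\dots,s_K),
$$
valid for symmetric holomorphic $f$. This formula is clear for distinct complex $s_b$, and both sides are analytic in the $s_b$. We obtain the lemma with
$c=K!\prod_{a\ne b}\bigl(-s_b^{-1}(qs_a/s_b)_\infty/(ts_a/s_b)_\infty\bigr)$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{kronecker}
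The irreducible $\E$-modules of level $q_1^mq_2^n$ satisfying {\rm(P)} are exactly the $L(u,v)$ with $u\in(\C^\times)^n$, $v\in(\C^\times)^m$, up to a shift of depth.
\end{thm}
\begin{proof}
We have seen that $L(u,v)$ satisfies (P). Conversely, let $D$ be the top weight of such a module. By \eqref{null}, $H=y^nG$ is $M$-null with $M=m+1$.

Suppose $G$ has poles in $\C^\times$. Let $s_1,\dots,s_K$ be those of largest modulus, listed with multiplicity. If $K\ge M$, apply Lemma \ref{peel} to $H\prod_{b>M}(y-s_b)$. The right hand side is nonzero, a contradiction. So $K<M$, and the lemma shows that $H'$ is $(M-K)$-null.

The passage from $H$ to $H'$ has two effects. It replaces $D$ by $D-\sum_b([s_b]-[ts_b])$, and the new $G$ has no poles with $|y|\ge|s_1|$. It also introduces the factors $Z(y/s_b)$, which are holomorphic and nonzero for $|y|<|s_1|$. So we can shrink the circle and repeat. After removing $m'\le m$ points $v_1,\dots,v_{m'}$, we reach a function $G_*$ without poles in $\C^\times$.

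In each class modulo $q^\Z$, the numerator of $G_*$ has at least as many factors $(x/y)_\infty$ as the denominator. The totals agree by (E2), so the numbers agree in each class. Hence $G_*$ is rational, and $G_*=\prod_{i=1}^{n'}(1-u_i/(qy))$ with $u_i\ne0$. This means that
$$
D=\sum_{i=1}^{n'}([u_i]-[u_i/q_2])+\sum_{j=1}^{m'}([v_j]-[v_j/q_1]).
$$

The function $y^nG_*\prod_jZ(y/v_j)$ is $M'$-null on a small circle, where $M'=m+1-m'\ge1$. If $n'>n$, test it against $\prod_ay_a^{n'-n-1}$. The result is a nonzero multiple of the constant term of the weight function. By \cite[VI.9]{M} this constant term is
$$
M'!\prod_{i=1}^{M'}\frac{(t)_\infty(qt^{i-1})_\infty}{(q)_\infty(t^i)_\infty}\ne0 .
$$
Thus $n'\le n$. Comparing levels and using \eqref{NR}, we get $m'=m$ and $n'=n$.
\end{proof}

\section{The extended algebra of type $\gl(n|m)$}\label{ext sec}

In this section $m,n\ge1$.

\subsection{The currents $E(z)$ and $F(z)$}
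Let $F(w)$ be the vertex operator determined by
\begin{equation}\label{F def}
F(w/q)={:}F(w)\La_{\bar1}(w)\La_{\bar2}(tw)\cdots\La_{\bar m}(t^{m-1}w){:}\,.
\end{equation}
We regard it as a map $\M(u,v)\to\M(u,q_3v)$. Put
$$
\theta(x)=\frac{\rho(x)}{\rho(q_1^mx)},\qquad
\varphi(x)=\prod_{i=0}^{m-1}\prod_{r\ge1}\rho(q^rt^ix).
$$
Lemma \ref{string} and \eqref{ids} give the following contractions, where $x=y/w$:
\begin{equation}\label{contr}
\begin{array}{c|cc}
 & i\ \text{unbarred} & i\ \text{barred}\\ \hline
F(w)\La_i(y) & 1 & \rho(x)\\
\La_i(y)F(w) & \theta(x)^{-1} & q_3^{-1}\rho(x)\theta(x)^{-1}
\end{array}
\end{equation}
The contraction of $F(z)F(w)$ is then $\varphi(w/z)$.

For a tableau $T$ of shape $(n^m)$, let $\mu(T)$ be the set of boxes with unbarred letters. Let $T^0$ be the unique tableau with $\mu(T^0)=\emptyset$. Define $E(z):\M(u,v)\to\M(u,q_3^{-1}v)$ by $E(z)=\sum_Tc_TE_T(z)$, where
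$$
c_T=\frac{\gamma_T}{\gamma_{T^0}}\prod_{\square\in\mu(T)}\rho(q^n\chi_\square),\qquad
E_T(z)=\frac{u^T}{u^{T^0}}:\frac{\La_T(z)}{\La_{T^0}(z)F(z)}:\,.
$$
The monomial $u^T/u^{T^0}$ is evaluated on the source space.

We write $\simeq$ for an equality which holds after multiplication by a nonzero homogeneous polynomial in the two variables. The matrix coefficients of both sides are then expansions of the same rational functions.

\begin{thm}\label{relations}
On $\M(u,v)$, with $\kappa=v_1\cdots v_m$, we have
\begin{gather}
F(w)e(y)\simeq\theta(y/w)\,e(y)F(w),\qquad e(y)E(z)\simeq\theta(y/z)\,E(z)e(y),\label{R1}\\
\varphi(w/z)E(z)F(w)\simeq\varphi(z/w)F(w)E(z).\label{R2}
\end{gather}
The rational function $R(z,w)$ defined by \eqref{R2} is regular at $w=q^{-N}z$, and
\begin{equation}\label{R3}
R(z,q^{-N}z)=\kappa^{-N}W_{(N^m)}(z)\qquad(N\ge0).
\end{equation}
The difference of the two sides of \eqref{R2} is a sum of $mn$ delta function terms, supported at $w=t^iq^{-j}z$, $1\le i\le m$, $1\le j\le n$.
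\end{thm}
\begin{proof}
The first relation in \eqref{R1} follows from \eqref{contr}; the factor $q_3^{-1}$ is compensated by the shift of $v$. The second follows since each ratio ${:}\La_i(z)/\La_j(z){:}$ commutes with $\La_l(y)$ in the sense of $\simeq$.

By \eqref{contr}, both sides of \eqref{R2} are expansions of
\begin{equation}\label{R explicit}
R(z,w)=\sum_Tc_T\prod_{\square\in\mu(T)}\rho(\chi_\square z/w)^{-1}:E_T(z)F(w):\,,
\end{equation}
with $E_T$ evaluated at $(u,v)$. For the left hand side one uses that $u^T/u^{T^0}$ has degree $-|\mu(T)|$ in $v$. The poles of \eqref{R explicit} are simple and lie at the listed points. By \eqref{NR} none of them is of the form $w=q^{-N}z$.

It remains to prove \eqref{R3}. Call a column frozen if it has no unbarred letters; it is then filled with $\bar1,\dots,\bar m$. In any tableau with $m$ rows of equal length, all columns after the $n$-th are frozen. Let $N_T$ be the number of non-frozen columns of $T$. For $N\ge N_T$, let $T_N$ be the tableau of shape $(N^m)$ obtained from $T$ by adding or deleting frozen columns. Every tableau of shape $(N^m)$ arises once in this way.

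Put $r_N=\gamma_{T_N}/\gamma_{T^0_N}$, and apply Lemma \ref{string} to the frozen column at $w=q^{-N}z$. All barred letters give the same factor, and an unbarred letter gives this factor divided by $\Omega_1$. The omitted vanishing factors are the same for $T$ and $T^0$. Hence
$$
r_{N+1}=r_N\prod_{\square\in\mu(T)}\Omega_1(q^N\chi_\square)^{-1}.
$$
By \eqref{ids}, $r_N=c_T\prod_{\square\in\mu(T)}\rho(q^N\chi_\square)^{-1}$ for all $N\ge N_T$. For $N<N_T$ the same expression is zero, because $\mu(T)$ contains the box $(1,N+1)$. Finally, $\gamma_{T^0_N}=a_{(N^m)}$, and \eqref{F def} gives
$$
{:}E_T(z)F(q^{-N}z){:}=\kappa^{-N}u^{T_N}\La_{T_N}(z).
$$
Now \eqref{R3} follows from Lemma \ref{tableaux}.
\end{proof}

These are the currents of \cite[Section 3.5]{FJM}, up to shifts and powers of the variable and vertex operators in the extra boson. To see this, recall from \cite{FJMV} that the $\La_i(z)$ are the terms of the vector $qq$-character, dressed by that boson. The product in \eqref{F def} telescopes to a ratio of two currents $Y_0$, so $F$ is the bosonization of $\eta=Y_0^{-1}$. The $E_T$ are then the $2^{mn}$ monomials of $\xi$; our tableaux are the transposes of those in \cite{FJM}. The current $W_{(N^m)}$ commutes with the screening operators, so its coefficients obey the two-term rule of \cite[Section 3.5]{FJM}. As $N\to\infty$, the contribution of the distant factor $\eta$ to this rule tends to $1$, while $r_N\to c_T$. So the $c_T$ obey the rule which defines the bosonization of $\xi$.

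\begin{lem}\label{resultant}
The vacuum expectation value of $E(z)$ on $\M(u,v)$ is $\prod_{i,j}(1-u_i/(qv_j))$.
\end{lem}
\begin{proof}
By \eqref{top value}, \eqref{R3} and \eqref{R explicit}, this value is $\lim_N\kappa^{-N}P_{(N^m)}[p]$. It is a Laurent polynomial in $u,v$, so we may assume that all $|v_j|$ are equal. We have $G=G_*\prod_jZ(v_j/y)^{-1}$, where $G_*=\prod_i(1-u_i/(qy))$. Apply \eqref{cauchy} and Lemma \ref{peel} with $K=M=m$, once to $G$ and once to $G/G_*$. In the second case $P_{(N^m)}[p]=\kappa^N$. Taking the ratio, we find the limit $\prod_jG_*(v_j)$.
\end{proof}

\subsection{Modules}
We denote the extended algebra by $\A$. An $\A$-module is a space $V=\bigoplus_{s\in\Z}V_s$ with the following structure.
\begin{itemize}
\item Each $V_s$ is an $\E$-module of level $q_1^mq_2^n$ satisfying (P). We call $s$ the charge.
\item There are currents $E(z):V_s\to V_{s+1}$ and $F(z):V_s\to V_{s-1}$, whose coefficients of $z^d$ raise the depth by $d$.
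\item For some $\kappa\in\C^\times$, relations \eqref{R1}--\eqref{R3} hold on $V_s$ with $q_3^{-ms}\kappa$ in place of $\kappa$.
\end{itemize}
The free field realization $\bigoplus_s\M(u,q_3^{-s}v)$ is an example.

A regrading shifts the depth in $V_s$ by $d_0+ds$ and replaces $E(z),F(z),\kappa$ by $z^dE(z),z^{-d}F(z),q^{-d}\kappa$, where $d_0,d\in\Z$.

\begin{lem}\label{morita}
The map $U\mapsto U_0$ is an inclusion preserving bijection from the $\A$-submodules of $V$ to the $\E$-submodules of $V_0$.
\end{lem}
\begin{proof}
The component of $R(z,w)$ from $V_s^d$ to $V_s^{d'}$ is $z^{d'-d}$ times a rational function of $z/w$ with values in a finite-dimensional space. By \eqref{R3}, at infinitely many points its value is given by a polynomial in the modes of $e(z)$. Hence the same is true for all coefficients of its expansions at $0$ and $\infty$. So a product of one mode of $E$ and one mode of $F$, in either order, acts on $V_s^d$ as a polynomial in the modes of $e(z)$.

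By \eqref{R1}, on a given $V_s^d$ we can move a mode of $e$ past a mode of $E$ or $F$ at the cost of a finite sum. By induction, every monomial of charge zero acts on $V_s^d$ as a polynomial in the modes of $e(z)$. Together with Lemma \ref{e only}, this shows that an $\E$-submodule $U_0$ generates an $\A$-submodule whose charge zero part is $U_0$.

Conversely, $R(z,z)=1$. So the identity of $V_s^d$ is a linear combination of products of a mode of $E$ and a mode of $F$, and the order can be chosen at will. Hence every submodule $U$ is generated by $U_0$.
\end{proof}

In particular, $V$ is irreducible, or completely reducible, if and only if $V_0$ is. Also, $L(u,v)$ is the charge zero part of an irreducible subquotient $\cL(u,v)$ of the free field realization.

\begin{thm}\label{simples}
Up to regrading, the irreducible $\A$-modules are exactly the $\cL(u,v)$. Two of them agree up to regrading if and only if their weights $D(u,v)$ are equal.
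\end{thm}
\begin{proof}
Let $V$ be irreducible. By Theorem \ref{kronecker}, $V_0\cong L(u,v)$ for some $u,v$. Let $V'=\cL(u,v)$, with constant $\kappa'$.

The top matrix coefficients of $R$ on $V_0$ and on $V_0'$ are nonzero rational functions of $z/w$. By \eqref{R3}, their ratio at $q^N$ is $(\kappa'/\kappa)^N$. Hence $\kappa'/\kappa\in q^\Z$, and after a regrading $\kappa=\kappa'$.

Now $V\oplus V'$ is an $\A$-module. By Lemma \ref{morita}, the graph of the isomorphism $V_0\to V_0'$ generates a nonzero submodule which meets neither summand. This submodule is the graph of an isomorphism $V\to V'$. The last claim follows in the same way from (E2).
\end{proof}

\begin{lem}\label{duality}
Let $\nu=q_1^mq_3$. An irreducible $\A$-module is isomorphic to its graded dual, on which the currents act by
$$
e^*(y)=e(1/y)^{\rm t},\qquad E^*(z)=F(\nu/z)^{\rm t},\qquad F^*(z)=E(\nu/z)^{\rm t}.
$$
On such a module, $\varphi(w/z)^{-1}E(z)E(w)$ and $\varphi(w/z)^{-1}F(z)F(w)$ are symmetric in $z,w$.
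\end{lem}
\begin{proof}
We use (E3). Condition (P) is invariant under inversion of all variables. Relations \eqref{R1} are preserved because $\theta(1/(\nu x))=\theta(x)$. We have $R^*(z,w)=R(\nu/w,\nu/z)^{\rm t}$. The module is a subquotient of the free field realization, so Lemma \ref{tableaux} gives $W^*_{(N^m)}(z)=W_{(N^m)}(\nu q^N/z)^{\rm t}$. Thus \eqref{R2} and \eqref{R3} are preserved with the same $\kappa$. The top weight is unchanged, and the proof of Theorem \ref{simples} gives the isomorphism.

The relation for $F$ holds since $F$ is a vertex operator. Its transpose is the relation for $E$.
\end{proof}

\section{Integer level}\label{level sec}

We again allow $m,n\ge0$. Fix $k\ge2$, and assume that $m\ne n$ and
\begin{equation}\label{res}
q_1^aq_2^b=1\iff(a,b)\in\Z\,(m+k,n+k).
\end{equation}
Then \eqref{NR} holds, $q_3$ is not a root of unity, and $q_1^mq_2^n=q_3^k$. All modules in this section have this level.

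For $j\le k+1$ put
$$
X_j(y)=\frac{e(y,q_3y,\dots,q_3^{j-1}y)}{(1-q_3^{-1})^j\prod_{1\le a<b\le j}\zeta(q_3^{b-a})}.
$$
The denominator is nonzero by \eqref{res}. On $\F_3(w_1)\otimes\dots\otimes\F_3(w_L)$ we have
\begin{equation}\label{Xj}
X_j(y)=\sum_{i_1>\dots>i_j}w_{i_1}\cdots w_{i_j}:\La_{i_1}(y)\La_{i_2}(q_3y)\cdots\La_{i_j}(q_3^{j-1}y):\,.
\end{equation}
For $L=k$, the currents $X_1,\dots,X_k$ generate the deformed $W$-algebra of $\sln_k$ together with a boson, \cite{FHSSY}. We call a module integrable if
\begin{enumerate}
\item[(I)] $X_{k+1}(y)=0$.
\end{enumerate}

\subsection{Rationality}
A cycle is a collection $\bw=(w_l)_{l\in\Z/k\Z}$ of invertible scalars such that
\begin{equation}\label{cycle}
w_{l+1}=q_1^{-\alpha_l-1}q_2^{-\beta_l-1}w_l,\qquad
\alpha_l,\beta_l\in\Z_{\ge0},\quad\sum\alpha_l=m,\quad\sum\beta_l=n.
\end{equation}
Up to a common factor there are finitely many complex cycles. Let $L(\bw)$ be the irreducible module of weight $D_\bw=\sum_l([w_l]-[w_l/q_3])$. These are the modules of \cite{FFJMM}.

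A cycle defines a closed path in $\C^\times$. From $w_l$, make $\beta_l$ steps $x\mapsto x/q_2$, then $\alpha_l$ steps $x\mapsto x/q_1$, and then one step $x\mapsto q_3x$ to $w_{l+1}$. By \eqref{res}, the path has no self-intersections. Let $u$ and $v$ be the starting points of the steps of the first and second kinds. By telescoping,
\begin{equation}\label{level rank}
D(u,v)=D_\bw,\qquad D(u,q_3v)=D_{\sigma\bw},\qquad(\sigma\bw)_l=q_3q_2^{-\beta_l}w_l .
\end{equation}
Here $\sigma\bw$ is a cycle with labels $(\alpha_l,\beta_{l+1})$. In particular, $L(\bw)$ is a subquotient both of $\M(u,v)$ and of $\bigotimes_l\F_3(w_l)$. So it satisfies (P) and (I).

\begin{lem}\label{linkage}
Let $\bw,\bw'$ be cycles. If $D_\bw-D_{\bw'}=\varkappa B$ with $B\in\Z[\C^\times]$, then $B=0$.
\end{lem}
\begin{proof}
No $1-[q_c^{-1}]$ is a zero divisor, so
$$
\sum[w_l]-\sum[w_l']=(1-[q_1^{-1}])(1-[q_2^{-1}])B .
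$$
Hence $\bw$ and $\bw'$ agree as multisets modulo $q_1^\Z$ and also modulo $q_2^\Z$, and $\prod w_l=\prod w'_l$.

Write $w_l=cq_1^{-a_l}q_2^{-b_l}$ for $l\in\Z$, with strictly increasing integer sequences such that $a_{l+k}=a_l+m+k$ and $b_{l+k}=b_l+n+k$. Do the same for $\bw'$, with the same $c$. By \eqref{res}, the subsets $\{a_l\}$ and $\{a_l'\}$ of $\Z$ coincide, and so do $\{b_l\}$ and $\{b_l'\}$. After renumbering, $a'_l=a_l$ and $b'_l=b_{l+s}$ for some $s$. The equality of products gives $q_2^{s(n+k)}=1$. So $s=0$ and $B=0$.
\end{proof}

For a module $V$ and a depth $d$, let $\mathcal P$ be the commutative algebra generated by the $p_r$ acting on the singular vectors in $V^d$.

\begin{lem}\label{points}
Let $V$ satisfy {\rm(P)} and {\rm(I)}, and let $A=\C$ or $\C[\epsilon]/(\epsilon^2)$. Every homomorphism $\mathcal P\to A$ has the form $p_r\mapsto(1-q_3^{-r})\sum_lw_l^r$, where $w_l\in A^\times$ satisfy \eqref{cycle}.
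\end{lem}
\begin{proof}
\emph{Step 1: the condition {\rm(I)}.} Define $X_j$ for all $j$ by \eqref{Xj}, with $L$ large. Consider the vacuum expectation values of $X_j(y)e(z_1)\cdots e(z_r)$ as rational functions. For $j=k+1$ they are top values, so they vanish in $\mathcal P$.

Apply Lemma \ref{string} with $c=3$ to $X_j(y)e(z_1)$. Divide by the scalar factor belonging to the case $l=j$, and put $z_1=y/q_3$. All other cases acquire the factor $\Omega_3(1)=0$, so the result is $X_{j+1}(y/q_3)$. By induction, the expectation values for all $j>k$ are polynomials in $p_1,p_2,\dots$ which vanish in $\mathcal P$.

The expectation value of $X_j(y)$ alone is the $j$-th elementary symmetric function with power sums $p_r/(1-q_3^{-r})$. Hence these power sums are those of the $k$ roots $w_l$ of a monic polynomial over $A$.

\emph{Step 2: the case $A=\C$.} The homomorphism is the top weight of an irreducible subquotient of $V$. By Theorem \ref{kronecker},
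$$
D(u,v)=\sum_{w_l\ne0}([w_l]-[w_l/q_3]).
$$
Form the directed graph with edges $v_j\to v_j/q_1$, $u_i\to u_i/q_2$, and $w_l/q_3\to w_l$ for $w_l\ne0$. Each vertex has as many incoming as outgoing edges, so the graph is a nonempty union of closed paths. A closed path with $a,b,c$ edges of the three kinds has $q_1^{a+c}q_2^{b+c}=1$. By \eqref{res}, it must have $a=m$, $b=n$, $c=k$. So all $w_l$ are nonzero, and they form a cycle.

\emph{Step 3: the case $A=\C[\epsilon]/(\epsilon^2)$.} Modulo $\epsilon$ the roots form a cycle. They are distinct, so they lift to $A$, and
$$
w_{l+1}/q_3=\eta_l\,t^{\alpha_l}q^{-\beta_l}w_l,\qquad\eta_l\in1+\epsilon\C .
$$
By cyclic symmetry it suffices to prove $\eta_1=1$. Set
$$
G^{(d_1,\dots,d_k)}(y)=\prod_l\frac{(\eta_lt^{\alpha_l}q^{-\beta_l}w_l/y)_\infty}{(t^{d_l}w_l/y)_\infty},
\qquad\text{so that}\quad G=G^{(0,\dots,0)}.
$$
Modulo $\epsilon$, the $m+k$ points $t^dw_l$, $0\le d\le\alpha_l$, lie in distinct classes modulo $q^\Z$. Let $S$ consist of the $m$ points with $d<\alpha_l$ and the point $s_0=t^{\alpha_1}w_1$.

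Modulo $\epsilon$, all poles of the functions $G^{(d_1,\dots,d_k)}$ lie in the set $w_1q^\Z t^\Z$, which is discrete in $\C^\times$ by \eqref{res}. Choose a complex polynomial $\pi$ which is invertible on $S$ and vanishes to high order at all other points of this set with $\min_{s\in S}|s|\le|y|\le\max_l|w_l|$. By \eqref{null}, $H=\pi y^nG$ is $(m+1)$-null.

We apply Lemma \ref{peel} repeatedly, removing the points of $S$ in order of decreasing modulus, and those of equal modulus together. Removing $t^{d_l}w_l$ increases $d_l$ by one. It also introduces a factor $Z$, which is holomorphic and invertible inside the current circle.

When $s=t^{d_l}w_l$ is removed, the $l$-th denominator contributes the simple factor $1-s/y$. No other denominator vanishes modulo $\epsilon$ at a point of $S$ on or outside the current circle, apart from these simple factors. Indeed, a denominator whose points in $S$ are exhausted has zeros in a class which does not meet $S$, unless $l=1$. For $l=1$ its zeros are $q^jw_2$ with $j>\beta_1$, which are not in $S$. So the lemma applies at each stage.

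A numerator vanishes modulo $\epsilon$ at a point of $S$ only at $s_0$, through the single factor $1-\eta_1s_0/y$. After all $m+1$ points are removed, we conclude that the product of all the values $\tilde H(s)$ is zero. This product is a unit times $1-\eta_1$. Hence $\eta_1=1$.
\end{proof}

\begin{thm}\label{rational}
The irreducible $\E$-modules of level $q_3^k$ satisfying {\rm(P)} and {\rm(I)} are exactly the $L(\bw)$, up to a shift of depth. If $V$ satisfies {\rm(P)} and {\rm(I)}, and the zero mode of $X_k(y)$ is diagonalizable on its singular vectors, then $V$ is a direct sum of modules $L(\bw)$.
\end{thm}
\begin{proof}
The first claim follows from Lemma \ref{points} with $A=\C$.

Suppose that some $\mathcal P$ is not reduced. Then it surjects onto $\C[\epsilon]/(\epsilon^2)$. By Lemma \ref{points}, the surjection is given by
\begin{equation}\label{scaling}
w_l=w_l^0(1+c\epsilon),\qquad w_l^0\in\C^\times,\quad c\ne0,
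\end{equation}
with $c$ independent of $l$. The zero mode of $X_k$ maps to $\prod w_l^0\cdot(1+kc\epsilon)$, so it is not diagonalizable. Thus, under our hypothesis, the $p_r$ are diagonalizable on singular vectors.

A singular eigenvector generates an irreducible module. Otherwise that module would have a singular eigenvector at greater depth, which contradicts Lemmas \ref{e only} and \ref{linkage}. So the submodule $U$ generated by all singular vectors is a direct sum of modules $L(\bw)$.

Suppose $U\ne V$. Choose a generalized weight vector $\xi\notin U$ of least depth. Its weight is that of a singular vector in $V/U$, so it is some $D_{\bw'}$. The vectors $p_{a,1}\xi$ lie in $U$, and their components have weights $D_{\bw'}+\varkappa[x]$. The weights of $U$ have the form $D_\bw-\varkappa B$, where $B$ has nonnegative coefficients. By Lemma \ref{linkage}, all these components vanish. So $\xi$ is singular and lies in $U$, a contradiction.
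\end{proof}

\subsection{The integrable quotient}
From now on $m,n\ge1$. For a cycle $\bw$, put $\cL(\bw)=\cL(u,v)$ with $u,v$ as in \eqref{level rank}.

\begin{thm}\label{integrable}
Every integrable $\A$-module is completely reducible. Up to regrading, the irreducible ones are exactly the $\cL(\bw)$, and as $\E$-modules
$$
\cL(\bw)=\bigoplus_{s\in\Z}L(\sigma^{-s}\bw).
$$
Up to regrading, shifts of charge and rescaling of $e(z)$, they are parametrized by the pairs $(\alpha,\beta)$ in \eqref{cycle}, each of $\alpha$ and $\beta$ being taken modulo cyclic rotation.
\end{thm}
\begin{proof}
Let $V$ be integrable. By Lemma \ref{morita} and the proof of Theorem \ref{rational}, it is enough to exclude a surjection \eqref{scaling} for $V_0$. By \eqref{R3} and \eqref{top value}, the depth preserving part of $R$ on singular vectors is a rational function of $z/w$ with values in $\mathcal P$. Let $r_0+\epsilon r_1$ be its image. We have $r_0(1)=1$. Since $P_{(N^m)}$ is homogeneous of degree $Nm$, we get $r_1(q^N)=Nmc\,r_0(q^N)$ for all $N$. For rational functions this forces $c=0$. So $V$ is completely reducible.

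By Theorems \ref{simples} and \ref{rational}, an irreducible integrable module is some $\cL(\bw)$. Conversely, let $V=\cL(\bw)$. Condition (I) holds on $V_0$. It passes to all $V_s$ by \eqref{R1}, since $V_0$ generates $V$.

Each $V_s$ is irreducible by Lemma \ref{morita}, so its top weight is that of a cycle. The module $V_{-1}$ is a subquotient of $\M(u,q_3v)$. By (E5), \eqref{level rank} and Lemma \ref{linkage}, it is $L(\sigma\bw)$, and its top vector is the image of the vacuum. Shifting the charge and using Theorem \ref{simples}, we get the same conclusion for every pair $V_s,V_{s-1}$.

For the last claim, note that renumbering a cycle rotates $\alpha$ and $\beta$ together, while $\sigma$ rotates $\beta$ alone.
\end{proof}

We define the integrable quotient of $\A$ as its image in the direct sum of the $\cL(\bw)$. These modules are subquotients of the free field realization, so this is a quotient of the algebra of \cite{FJM}. For $\gl(2|1)$ the theorem gives $\lfloor k/2\rfloor+1$ classes. This is the number of integrable highest weight $\widehat{\sln}_2$-modules of level $k$ up to spectral flow.

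We now identify $E$ and $F$ in terms of the deformed $W$-algebra of $\sln_k$. Let $\Gamma_-(z)$ be the exponential of a linear combination of the $p_{0,-r}z^r$, $r>0$, such that
$$
e(y)\Gamma_-(z)=\theta(y/z)\,\Gamma_-(z)e(y),
$$
with $\theta$ expanded at infinity. Let $\Gamma_+(z)$ be the image of $\Gamma_-(\nu/z)$ under (E3). Put
$$
\Phi(z)=\Gamma_-(z)F(z),\qquad\Psi(z)=E(z)\Gamma_+(z).
$$

\begin{thm}\label{primary}
On $\cL(\bw)$, for $1\le j\le k$, we have
$$
(y-z)\,[X_j(y),\Phi(z)]=0,\qquad(q_1^mq_3^jy-z)\,[X_j(y),\Psi(z)]=0 .
$$
\end{thm}
\begin{proof}
On $\M(u,v)$, the letters in any term of $X_j(y)$ weakly decrease along $y,q_3y,\dots,q_3^{j-1}y$. So the barred letters occupy the first $a$ points, for some $a$. By \eqref{contr}, the contraction of $F(z)$ with this term is $(1-q_3^ax)/(1-x)$, where $x=y/z$. Hence
$$
(1-x)F(z)X_j(y)=(1-x)\prod_{l=0}^{j-1}\theta(q_3^lx)\cdot X_j(y)F(z)
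$$
as formal series, with $\theta$ expanded at infinity. Multiplying on the left by $\Gamma_-(z)$ gives the first relation. The second is its transpose, by Lemma \ref{duality}.
\end{proof}

Up to a bosonic factor, these are the relations which define the primary fields of the deformed $W$-algebra with momentum along a first or last fundamental weight, cf. \cite{FOS}.

\subsection{The conformal limit}
Let $m+k$ and $n+k$ be coprime. For $\hbar>0$ put
$$
q_c=e^{\hbar\varepsilon_c},\qquad(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(n+k,\,-m-k,\,m-n),\qquad w_l=e^{\hbar x_l}.
$$
Then \eqref{res} holds. Let $\tau$ be the shift $y\mapsto q_3y$, and let $\nabla=(\tau-1)/\hbar$. With $X_0=1$, define currents $U_j$, $\tilde U_j$ by
$$
(-\hbar)^{-k}\sum_{j=0}^k(-1)^jX_j(y)\tau^j=\sum_{j=0}^kU_j(y)\nabla^{k-j}=\sum_{j=0}^k\nabla^{k-j}\tilde U_j(y).
$$
By \eqref{Xj}, on $\bigotimes_l\F_3(w_l)$ the left hand side is the normally ordered product of the factors $\hbar^{-1}(w_l\La_l(y)\tau-1)$, for $l=k,\dots,1$. After the usual rescaling of the oscillators by $\hbar$, the $U_j$ and $\tilde U_j$ are analytic at $\hbar=0$. The limit is the Miura operator
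\begin{equation}\label{miura}
:(\varepsilon_3y\partial_y+J_k(y))\cdots(\varepsilon_3y\partial_y+J_1(y)):\,,
\end{equation}
where $[J_{l,r},J_{l',r'}]=-\varepsilon_1\varepsilon_2\,r\,\delta_{ll'}\delta_{r+r',0}$ and $J_{l,0}=x_l$.

Let $\mathsf W$ be the simple quotient of the vertex algebra given by \eqref{miura}. It is the product of a Heisenberg algebra and the $(n+k,m+k)$ minimal model of $W(\sln_k)$. For a cycle,
$$
x_l-x_{l+1}=(\alpha_l+1)(n+k)-(\beta_l+1)(m+k).
$$
So the $x_l$ are the momenta of an irreducible $\mathsf W$-module $L^0(\bw)$. Its labels are the dominant $\widehat{\sln}_k$ weights $\sum\beta_l\omega_l$ and $\sum\alpha_l\omega_l$ of levels $n$ and $m$. We use two known results.
\begin{itemize}
\item The modules $L(\bw)$ and $L^0(\bw)$ have the same graded dimensions, \cite{FFJMM}.
\item The fields $\phi_{n\omega_1,0}$ and $\phi_{n\omega_{k-1},0}$ are mutually inverse simple currents, which act by rotating the first label, \cite{FKW,C}.
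\end{itemize}

\begin{thm}\label{limit}
The graded components of $\cL(\bw)$ have bases in which the matrix coefficients of $U_j(y)$, $\Phi(z)$ and $\hbar^{-mn}\Psi(z)$ are analytic at $\hbar=0$. At $\hbar=0$ the space becomes the $\mathsf W$-module $\bigoplus_sL^0(\sigma^{-s}\bw)$. The currents $\hbar^{-mn}\Psi(z)$ and $\Phi(z)$ become the primary fields $\phi_{n\omega_1,0}$ and $\phi_{n\omega_{k-1},0}$ multiplied by Heisenberg vertex operators, up to a nonzero constant and a power of $z$ on each summand.
\end{thm}
\begin{proof}
We measure the depth in each summand from its top vector. Fix a summand and a depth $d$. Choose monomials $b_i$ in the modes of the $U_j$ which at $\hbar=0$ send the top vector to a basis at depth $d$. Choose monomials $b_i'$ such that the matrix of top coefficients of $b'_ib_j$ is invertible at $\hbar=0$. Top coefficients can be computed in the Fock module, so they are analytic in $\hbar$. By the equality of graded dimensions, the $b_i$ give a basis for all small $\hbar$. In these bases the $U_j$ and $\tilde U_j$ are analytic and have the stated limits.

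Normalize the top vectors so that the top coefficient of $F$, and hence of $\Phi$, is $1$ on each summand. By the proof of Theorem \ref{integrable} and Lemma \ref{resultant}, the top coefficient of $\Psi$ is then $\prod_{i,j}(1-u_i/(tv_j))$, with $u,v$ read off from the relevant cycle. In the path preceding \eqref{level rank}, a step of the second kind is never followed by one of the first kind. So $u_i\ne tv_j$, and the product has a zero of order exactly $mn$ at $\hbar=0$.

Theorem \ref{primary} gives
\begin{equation}\label{simple pole}
(y-z)[U_j(y),\Phi(z)]=0,\qquad(q_1^my-z)[\tilde U_j(y),\Psi(z)]=0 .
\end{equation}
In modes, the first relation reads $[U_{j,r},\Phi(z)]=z^r[U_{j,0},\Phi(z)]$. At $\hbar=0$, every vector of positive depth is a sum of images of operators $U_{j,-r}$, $r>0$, and similarly for covectors. By Nakayama's lemma the same holds over the ring of analytic germs. So the relation expresses each matrix coefficient of $\Phi$ through those of smaller total depth, with analytic coefficients. The same applies to $\Psi$. Hence $\Phi$ and $\hbar^{-mn}\Psi$ are analytic, and their limits are determined by \eqref{simple pole} at $\hbar=0$ and by their nonzero top coefficients.

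It remains to check that the conformal primary fields satisfy \eqref{simple pole}. Put $j_l(y)=(J_l(y)+(l-1)\varepsilon_3)/y$. Then \eqref{miura} equals
$$
y^k:(\varepsilon_3\partial_y+j_k(y))\cdots(\varepsilon_3\partial_y+j_1(y)):\,.
$$
Take the highest vector on which the residues of $(j_1,\dots,j_k)$ are $(0,\dots,0,m\varepsilon_1)$. Only the leftmost factor has a pole on it, and this factor is not differentiated when the derivatives are moved to the right. So the coefficients of the Miura operator have at most simple poles on this vector. Any intertwining operator attached to it therefore satisfies the first relation in \eqref{simple pole}.

The momenta of this vector, read in reverse order, form a cycle with $\alpha=(m,0,\dots,0)$ and $\beta=(0,\dots,0,n)$. Thus it is $\phi_{n\omega_{k-1},0}$ with Heisenberg charge $m\varepsilon_1$. Since $\prod(\sigma\bw)_l=q_1^m\prod w_l$, the fusion rule provides a nonzero intertwining operator from $L^0(\bw)$ to $L^0(\sigma\bw)$. By the uniqueness above, it is the limit of $\Phi$ up to a constant and a power of $z$.

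For $\Psi$, take the residues $(-m\varepsilon_1,0,\dots,0)$ and move the derivatives to the left. This vector is $\phi_{n\omega_1,0}$ with the opposite charge, and the same argument applies.
\end{proof}

Theorems \ref{integrable}, \ref{primary} and \ref{limit} together prove the conjecture of \cite{FJM} on integrable quotients.

\end{document}
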